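\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\modulus}{mod}

\title[Busemann points are nowhere dense: a short proof]{A short proof that Busemann points are nowhere dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
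We give a short proof of the theorem of Azemar and Fortier Bourque that, in complex dimension at least $2$, the Busemann points of the Teichm\"uller metric form a nowhere dense subset of its horoboundary. The key step is a length--area argument showing that the extremal length of a weighted pair of disjoint curves cannot be a quadratic form in the weights if one of the curves is short.
\end{abstract}

\maketitle

\section{Introduction}

A proper geodesic metric space $(W,d)$ can be compactified by identifying each point $x$ with the function $d(\cdot,x)$, taken modulo constants, and adding all locally uniform limits \cite{Gromov}. The added points are the \emph{horofunctions}, and they make up the \emph{horoboundary}. Those that can be reached along an almost-geodesic ray are the \emph{Busemann points} \cite{Rieffel}. In a proper $\mathrm{CAT}(0)$ space there are no others \cite[Chapter II.8]{BH}.

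The Teichm\"uller metric behaves very differently. Its horofunction compactification was identified by Liu and Su \cite{LiuSu} with the compactification by extremal lengths of Gardiner and Masur \cite{GM}, and its Busemann points were computed by Walsh \cite{Walsh}. In complex dimension at least $2$, Miyachi \cite{Miyachi} found horofunctions that are not Busemann points, and Azemar \cite{Azemar} found some that are not even limits of Busemann points. Azemar and Fortier Bourque then obtained the following theorem \cite[Theorem 1.1]{AFB}, of which we give a simpler proof.

\begin{thm}\label{thm:main}
Let $S$ be an orientable surface of genus $g$ with $p$ punctures, where $3g+p>4$. In the horoboundary of the Teichm\"uller metric on $\Teich(S)$, the Busemann points form a nowhere dense set.
\end{thm}

We keep three ideas from the earlier work. The first is Azemar's observation that limits of Busemann points are quadratic expressions in intersection numbers \cite[Proposition 6.2]{Azemar}. The second, also from \cite{Azemar}, is to test this on the limits of Dehn multitwists computed by Fortier Bourque \cite{FB}, which are given by extremal lengths of weighted multicurves on a Riemann surface $X$. The third, from \cite{AFB}, is to approach Busemann points by letting $X$ degenerate, after reducing to multicurves by a theorem of Lenzhen and Masur \cite{LM}.

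The difficulty is to find enough surfaces $X$ on which extremal length is \emph{not} quadratic in the weights. In \cite{AFB}, they come from Azemar's computation that extremal length fails to be $C^2$ on certain symmetric five-times-punctured spheres. This example is lifted through an inductively constructed tower of branched covers, which handles one special pants decomposition. The remaining ones are reached using the mapping class group and the connectivity of the pants graph. We replace all of this with the following statement, valid on every surface.

\begin{prop}\label{prop:key}
Let $\alpha$ and $\beta$ be disjoint, non-homotopic, essential simple closed curves on $S$, and let $X\in\Teich(S)$. If $\EL(\alpha,X)<1/8$, then the function $(s,t)\mapsto\EL(s\alpha+t\beta,X)$ on $\RR_{\geq0}^2$ is not a quadratic form.
\end{prop}

Thus the degeneration that brings a multitwist limit close to a Busemann point also keeps it out of the closure of the Busemann points. Since no symmetry has to be preserved, we can pinch in the hyperbolic metric and apply the collar lemma. The projection to the visual compactification, the asymptotics of pinched foliations along Teichm\"uller rays, and Walsh's theorems on strong convergence and modular equivalence, all used in \cite{AFB}, are not needed. Apart from classical material and the identification of Liu and Su, we rely only on Walsh's formula and the theorem of Lenzhen and Masur, both of which \cite{AFB} also takes as given.

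Section \ref{sec:defs} states the results we quote. Proposition \ref{prop:key} is proved in Section \ref{sec:short} and is used in Section \ref{sec:outside} to produce horofunctions that are not limits of Busemann points. Section \ref{sec:pinch} shows that these accumulate onto every Busemann point, which gives Theorem \ref{thm:main}.

\section{Definitions and notation}\label{sec:defs}

Throughout, $S$ is as in Theorem \ref{thm:main}, $\Teich(S)$ is its Teichm\"uller space, and $k=3g-3+p\geq2$. We write $\calS$ for the set of homotopy classes of simple closed curves on $S$ that are essential, that is, homotopic neither to a point nor into a puncture. A \emph{pants decomposition} consists of $k$ distinct, pairwise disjoint elements of $\calS$.

\subsection{Measured foliations}

Let $\MF$ be the space of measured foliations on $S$, including $0$, with the topology of pointwise convergence of the intersection numbers $i(F,\cdot)$ on $\calS$. Weighted curves are dense in $\MF$, and $i$ is continuous on $\MF\times\MF$. For a pants decomposition $\gamma_1,\ldots,\gamma_k$, the Dehn--Thurston coordinates \cite[Expos\'e 6]{FLP} show that:
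\begin{itemize}
\item[(P1)] every vector in $\RR_{\geq0}^k$ equals $(i(\gamma_1,F),\ldots,i(\gamma_k,F))$ for some $F\in\MF$;
\item[(P2)] if this vector is zero, then $F$ is a non-negative combination of the $\gamma_j$.
\end{itemize}

A measured foliation is the sum of finitely many \emph{indecomposable components}, namely its cylinders and the ergodic parts of the measures on its minimal components. These can be approximated simultaneously by disjoint curves.

\begin{thm}[{Lenzhen--Masur \cite[Theorem C]{LM}}]\label{thm:LM}
Let $G_1,\ldots,G_m$ be the indecomposable components of a non-zero measured foliation. For each $n$ there are pairwise disjoint curves $\delta_{1,n},\ldots,\delta_{m,n}\in\calS$ and numbers $c_{j,n}>0$ such that $c_{j,n}\delta_{j,n}\to G_j$ as $n\to\infty$, for every $j$.
\end{thm}

This is stated in \cite{LM} for minimal foliations on surfaces of finite type. As in \cite[Section 5]{AFB}, the general case follows by applying it in the disjoint subsurfaces filled by the minimal components and keeping the core curves of the cylinders.

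\subsection{Quadratic differentials and extremal length}

Let $X\in\Teich(S)$. Away from its zeros, an integrable holomorphic quadratic differential $q$ on $X$ equals $dz^2$ in \emph{natural coordinates} $z=x+iy$. Its vertical and horizontal foliations $V(q)$ and $H(q)$ have transverse measures $|dx|$ and $|dy|$. The map $V$ is a homeomorphism from the finite-dimensional space of these differentials onto $\MF$ \cite{HM}, and \emph{extremal length} is given by $\EL(V(q),X)=\int_X|q|$. Thus $\EL(\cdot,X)$ is continuous, proper, homogeneous of degree $2$, and positive away from $0$.

The modulus of a Euclidean cylinder is its height divided by its circumference. The next result goes back to Jenkins \cite{Jenkins}, Renelt \cite{Renelt}, and Hubbard and Masur \cite{HM}; see \cite[\S\S20--21]{Strebel}.

\begin{thm}\label{thm:JS}
Let $\gamma_1,\ldots,\gamma_m\in\calS$ be distinct and pairwise disjoint, and let $x_1,\ldots,x_m>0$. The differential $q$ on $X$ with $V(q)=\sum_jx_j\gamma_j$ divides $X$, up to a set of measure zero, into $m$ open Euclidean cylinders. The $j$-th one has height $x_j$ and is swept out by closed vertical trajectories homotopic to $\gamma_j$. Moreover,
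\begin{equation}\label{eq:min}
\EL\Big(\sum_jx_j\gamma_j,X\Big)=\min\sum_j\frac{x_j^2}{\modulus(A_j)},
\end{equation}
where the minimum is over disjoint open annuli $A_j\subset X$ with cores homotopic to $\gamma_j$. It is attained by the cylinders of $q$ and by no other annuli.
\end{thm}

We also use the standard fact that a closed vertical trajectory, being transverse to $H(q)$, minimizes $\int|dy|$ among all piecewise smooth closed curves in its free homotopy class (see \cite[\S24]{Strebel}).

\subsection{The horoboundary and its Busemann points}

Let $\PP$ be the Hausdorff space $(\RR_{\geq0}^{\calS}\setminus\{0\})/\RR_{>0}$, where $\RR_{\geq0}^{\calS}$ has the product topology. By \cite{GM} and \cite{LiuSu}, the map $X\mapsto[\EL(\cdot,X)]$ embeds $\Teich(S)$ in $\PP$, and the closure of the image is isomorphic to the horofunction compactification. (These papers use $\sqrt{\EL}$, which is equivalent because squaring is a homeomorphism of $\PP$.) We therefore view the horoboundary $\partial_h\Teich(S)$ and the set $\calB$ of Busemann points as subsets of $\PP$, and we take closures in $\PP$.

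\begin{thm}[{Walsh \cite[Corollary 1 and Theorem 3]{Walsh}}]\label{thm:Walsh}
The Busemann points are the classes of the functions
\[
\sum_j\frac{i(G_j,\cdot)^2}{i(G_j,H(q))},
\]
where $q$ is a non-zero quadratic differential and the $G_j$ are the indecomposable components of $V(q)$.
\end{thm}

\section{Extremal length in the presence of a short curve}\label{sec:short}

Fix $X\in\Teich(S)$ and distinct disjoint curves $\alpha,\beta\in\calS$. Given $s>0$, let $q$ be the differential on $X$ with $V(q)=s\alpha+\beta$. Let $A$ and $B$ be its cylinders around $\alpha$ and $\beta$. They have heights $s$ and $1$, and we denote their circumferences by $\ell$ and $L$.

The annulus $B$ shows that $\EL(\beta,X)\leq L$. The next lemma says that an annulus around $\beta$ gains little by spreading into $A$, however long $A$ may be. Estimates of this type, obtained by cutting off a flat metric, are known; see for instance \cite[Section 3]{LM}.

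\begin{lem}\label{lem:cutoff}
We have $\EL(\beta,X)\geq L-2\ell^2$.
\end{lem}

\begin{proof}
Use natural coordinates $(x,y)$ to identify $A$ with $(0,s)\times\RR/\ell\ZZ$, and let $M=\{\ell<x<s-\ell\}$ be its middle part, which may be empty. Let $\rho$ be the conformal metric equal to $0$ on $M$ and to $\sqrt{|q|}$ elsewhere, so that $\area(\rho)\leq L+2\ell^2$.

We claim that every smooth simple closed curve $\sigma$ homotopic to $\beta$ has $\rho$-length at least $L$. Granting this, the length--area inequality in an annulus of modulus $1/\EL(\beta,X)$ around $\beta$ gives
\[
\EL(\beta,X)\geq\frac{L^2}{\area(\rho)}\geq\frac{L^2}{L+2\ell^2}\geq L-2\ell^2.
\]

Any piecewise smooth closed curve $\sigma'$ homotopic to $\beta$ satisfies $\int_{\sigma'}|dy|\geq L$. To prove the claim, it is therefore enough to find one for which $\int_{\sigma'}|dy|\leq\int_\sigma\rho$. If $M$ is empty, take $\sigma'=\sigma$. Otherwise, choose $r\in(0,\ell/2)$ such that $\sigma$ is transverse to the boundary of $A'=\{r\leq x\leq s-r\}$. Since $\beta\neq\alpha$, the set $\sigma\cap A'$ is a finite union of disjoint simple arcs. Call such an arc \emph{returning} if its ends lie on the same boundary circle of $A'$, and \emph{crossing} otherwise. Orient the arcs so that the crossing ones start on $\{x=r\}$, and define the \emph{displacement} of an arc to be the integral of $dy$ along it. Two arcs in $A'$ with the same endpoints and displacement are homotopic relative to their endpoints.

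A returning arc cuts off a disk from $A'$, so its displacement lies in $(-\ell,\ell)$. The displacements of two crossing arcs differ by less than $\ell$. Indeed, in the universal cover of $A'$, a lift of the second arc is trapped between two consecutive lifts of the first. Now a Dehn twist supported in $A'$ shifts the displacements of all crossing arcs by $\ell$ and preserves those of returning arcs. Hence some power $T$ of this twist brings all the displacements into $[-\ell,\ell]$.

Form $\sigma'$ from $\sigma$ by replacing each arc $\eta$ that meets $M$ with the straight segment in $A'$ homotopic to $T(\eta)$ relative to its endpoints. The arcs that miss $M$ are returning, so $\sigma'$ is homotopic to $T(\sigma)$. It is thus homotopic to $\beta$, because $\beta$ is disjoint from $\alpha$. Each arc we removed runs from $\partial A'$ to $M$ and on to $\partial A'$, so its $\rho$-length is at least $2(\ell-r)>\ell$, whereas its replacement has $\int|dy|\leq\ell$. Along the rest of $\sigma$ we have $|dy|\leq\rho$. This proves the claim.
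\end{proof}

If extremal length were quadratic, the circumferences would depend linearly on the heights. The lemma rules this out when $\alpha$ is short.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that
\[
\EL(u\alpha+v\beta,X)=au^2+2buv+cv^2\qquad\text{for all }u,v\geq0,
\]
so that $a=\EL(\alpha,X)>0$ and $c=\EL(\beta,X)$. For $s>0$, let $A$, $B$, $\ell$ and $L$ be as above. Using $A$ and $B$ as competitors in \eqref{eq:min} gives
\[
au^2+2buv+cv^2\leq\frac{\ell}{s}\,u^2+Lv^2\qquad\text{for all }u,v>0,
\]
with equality at $(u,v)=(s,1)$. The two sides must have the same gradient there, that is,
\[
\ell=as+b\qquad\text{and}\qquad L=bs+c.
\]
The annulus of largest modulus around $\alpha$ has full measure by Theorem \ref{thm:JS}, so it is not $A$. Hence $a<\ell/s=a+b/s$, which shows that $b>0$. Lemma \ref{lem:cutoff} now reads
\[
bs\leq2(as+b)^2\qquad\text{for all }s>0.
\]
Taking $s=b/a$ gives $b^2/a\leq8b^2$. Thus $a\geq1/8$, contrary to the hypothesis.
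\end{proof}

\section{Horofunctions that are not sums of squares}\label{sec:outside}

For a pants decomposition $\gamma=(\gamma_1,\ldots,\gamma_k)$, a vector $w$ of $k$ positive integers, and $X\in\Teich(S)$, define two functions on $\MF$ by
\[
D_{\gamma,w}(F)=\sum_{j=1}^kw_j^2\,i(\gamma_j,F)^2,
\qquad
\xi_{\gamma,w,X}(F)=\EL\Big(\sum_{j=1}^kw_j\,i(\gamma_j,F)\,\gamma_j,X\Big).
\]
Neither vanishes identically on $\calS$, so both define points of $\PP$. Let $\calD\subset\PP$ be the set of all the points $[D_{\gamma,w}]$. Let $\calQ\subset\PP$ be the larger set of classes of the functions $\sum_{m=1}^ki(G_m,\cdot)^2$, where $G_1,\ldots,G_k\in\MF$ are not all zero. The following lemma contains the version of \cite[Proposition 6.2]{Azemar} that we need.

\begin{lem}\label{lem:closure}
We have $\overline{\calB}\subset\overline{\calD}\subset\calQ$.
\end{lem}

\begin{proof}
By Theorems \ref{thm:Walsh} and \ref{thm:LM}, every Busemann point is a limit of points $[\sum_ja_j\,i(\gamma_j,\cdot)^2]$ with $a_j\geq0$ and the $\gamma_j\in\calS$ pairwise disjoint. After merging repeated curves and adding curves with coefficient zero, we may assume that the $\gamma_j$ form a pants decomposition $\gamma$. Such a sum is the limit of $n^{-2}D_{\gamma,w}$ as $n\to\infty$, where $w_j=\lfloor n\sqrt{a_j}\rfloor+1$. This gives the first inclusion.

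For the second, fix $X\in\Teich(S)$. The set $\calQ$ is a continuous image of the compact set of tuples $(G_1,\ldots,G_k)$ with $\sum_m\EL(G_m,X)=1$. It is therefore closed, and it contains $\calD$.
\end{proof}

The next lemma is due to Fortier Bourque \cite[Corollary 3.4]{FB}. We repeat his short argument.

\begin{lem}\label{lem:twist}
The point $[\xi_{\gamma,w,X}]$ lies in $\partial_h\Teich(S)$.
\end{lem}

\begin{proof}
Let $\phi=\tau_1^{w_1}\circ\cdots\circ\tau_k^{w_k}$, where $\tau_j$ is the left Dehn twist about $\gamma_j$. For $\delta,\delta'\in\calS$ and $n\geq1$, we have
\[
\Big|\,i(\phi^n(\delta),\delta')-n\sum_jw_j\,i(\gamma_j,\delta)\,i(\gamma_j,\delta')\Big|\leq i(\delta,\delta')
\]
by \cite[Proposition 3.4]{FM}. Hence $\phi^n(\delta)/n\to\sum_jw_j\,i(\gamma_j,\delta)\gamma_j$ in $\MF$, and
\[
n^{-2}\EL(\delta,\phi^{-n}(X))=\EL(\phi^n(\delta)/n,X)\to\xi_{\gamma,w,X}(\delta).
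\]
The limit vanishes at $\gamma_1$, so it does not represent a point of $\Teich(S)$.
\end{proof}

\begin{cor}\label{cor:outside}
If $\EL(\gamma_1,X)<1/8$, then $[\xi_{\gamma,w,X}]\in\partial_h\Teich(S)\setminus\overline{\calB}$.
\end{cor}

\begin{proof}
By the two lemmas, it is enough to show that $[\xi_{\gamma,w,X}]\notin\calQ$. Suppose instead that $\xi_{\gamma,w,X}=\sum_mi(G_m,\cdot)^2$ on $\calS$. By homogeneity and continuity, this holds on all of $\MF$. Evaluating at $\gamma_j$ shows that $i(G_m,\gamma_j)=0$ for all $m$ and $j$, so $G_m=\sum_jc_{mj}\gamma_j$ for some $c_{mj}\geq0$ by (P2).

Recall that $k\geq2$. Given $s,t\geq0$, property (P1) provides an $F\in\MF$ whose intersection numbers with the $\gamma_j$ are $(s/w_1,t/w_2,0,\ldots,0)$. Evaluating at $F$ gives
\[
\EL(s\gamma_1+t\gamma_2,X)=\sum_m\Big(\frac{c_{m1}}{w_1}\,s+\frac{c_{m2}}{w_2}\,t\Big)^2,
\]
which contradicts Proposition \ref{prop:key}.
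\end{proof}

\section{Pinching pants decompositions}\label{sec:pinch}

The last ingredient is the usual comparison of extremal and hyperbolic length (see \cite{Maskit}), written for a multicurve.

\begin{lem}\label{lem:collar}
Let $0<\eps<\pi$, and suppose that each curve of a pants decomposition $\gamma$ has hyperbolic length $\eps$ on $X$. Then for all $x_1,\ldots,x_k\geq0$,
\[
\frac{\eps}{\pi}\sum_jx_j^2\leq\EL\Big(\sum_jx_j\gamma_j,X\Big)\leq\frac{\eps}{\pi-\eps}\sum_jx_j^2.
\]
\end{lem}

\begin{proof}
An annulus around $\gamma_j$ lifts to the corresponding annular cover of $X$, so its modulus is at most that of the cover, which is $\pi/\eps$. On the other hand, the collar lemma \cite[Section 3.8]{Hubbard} provides disjoint annuli around the $\gamma_j$, each of modulus
\[
\frac{\pi-2\arctan(\sinh(\eps/2))}{\eps}\geq\frac{\pi-\eps}{\eps}.
\]
Both bounds now follow from \eqref{eq:min}, applied to the curves with $x_j>0$.
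\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=\partial_h\Teich(S)\setminus\overline{\calB}$, and take any point $[D_{\gamma,w}]\in\calD$. For $0<\eps<\pi/9$, use Fenchel--Nielsen coordinates to choose $X_\eps\in\Teich(S)$ on which every $\gamma_j$ has hyperbolic length $\eps$. Lemma \ref{lem:collar} gives $\EL(\gamma_1,X_\eps)<1/8$, so $[\xi_{\gamma,w,X_\eps}]\in U$ by Corollary \ref{cor:outside}. The same lemma gives
\[
D_{\gamma,w}\leq\frac{\pi}{\eps}\,\xi_{\gamma,w,X_\eps}\leq\frac{\pi}{\pi-\eps}\,D_{\gamma,w},
\]
so $[\xi_{\gamma,w,X_\eps}]\to[D_{\gamma,w}]$ as $\eps\to0$. Thus $\calD\subset\overline{U}$, and Lemma \ref{lem:closure} yields $\overline{\calB}\subset\overline{\calD}\subset\overline{U}$. Therefore $U$ is dense in $\partial_h\Teich(S)$, which is to say that $\calB$ is nowhere dense.
\end{proof}

\end{document}
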